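\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\spr}{\mathrm{r}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Cyclicity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Dobrick's theorem that positive
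operators on complex Banach lattices have cyclic peripheral spectrum. Twisting
the operator by powers of a torsion operator produces a sequence which is an
arithmetic progression up to dominated errors. Consequently, each of its terms
is a norm limit of explicit two-term means that have $1$ in their spectrum. The
proof needs no ultrapowers, no sequence of minorants and no Fourier series. From
complex analysis it uses only Jensen's inequality for polynomials and basic
spectral theory.
\end{abstract}

\maketitle

\section{Introduction}

Whether the peripheral spectrum of a positive operator must be cyclic was a
basic open question of Perron--Frobenius theory for some sixty years. For
matrices the answer is due to Frobenius \cite{Frobenius}. On Banach lattices,
Lotz \cite{Lotz} and Krieger \cite{Krieger} proved cyclicity under growth
conditions on the resolvent; see \cite{Glueck} for these and later partial
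results. In 2026, Dobrick \cite[Theorem~1.2]{Dobrick} settled the general case.

\begin{theorem}[Dobrick] \label{thm:cyclicity}
Let $E$ be a complex Banach lattice and let $T \in \calL(E)$ be positive with
spectral radius $1$. If $\lambda \in \sigma(T)$ and $\abs{\lambda} = 1$, then
$\lambda^k \in \sigma(T)$ for every $k \in \Z$.
\end{theorem}

Dobrick first derives a spectral domination theorem from Vesentini's theorem
\cite{Vesentini}. He then passes to the bidual of an ultrapower, where $\lambda$
has an eigenvector whose phase is a torsion operator $U$. Iterated averaging
gives a sequence of minorants of $T$, and the domination theorem shows that they
all have spectral radius $1$. By an estimate for binomial coefficients, they are
almost invariant under $Q \mapsto \lambda^{-1}U^{-1}QU$. A second ultrapower
makes the invariance exact, and a second use of domination ends the proof. The
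later preprint \cite{Semigroups} proves cyclicity for positive semigroups. It
also works on a larger lattice with a sequence of approximately self-similar
operators, which it controls through a Fourier series with positive operator
coefficients.

The purpose of this note is to show that no self-similar operators, exact or
approximate, have to be constructed. Put $T_j \coloneqq \lambda^{-j}U^{-j}TU^j$,
so that the goal is $1 \in \sigma(T_k)$. The means
\begin{align*}
    B_n \coloneqq \frac{nT_k + T_{-nk}}{n+1}
\end{align*}
plainly converge to $T_k$. Their indices $k$ and $-nk$ have weighted average
zero, and a look at the second differences of $(T_j)$ shows that this is enough
for a domination argument to give $1 \in \sigma(B_n)$. Approximate eigenvectors
suffice for this, so both ultrapowers disappear.

Several ingredients are borrowed. Conjugation by the phase of an eigenvector is
classical (see \cite{Wielandt,Lotz}). The idea of combining domination with
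subharmonicity of the spectral radius is Dobrick's, and so is the minorant $S$
in Section~\ref{sec:means}, which is the first term of his sequence.
Section~\ref{sec:domination} adapts his domination argument, with full proofs.
Our contribution is the use of second differences and of the means $B_n$,
together with the removal of the ultrapowers. Only excerpts of \cite{Semigroups}
were available to us, so the comparison with that work rests on its outline of
its method.

\subsection*{Notation}
The unit circle is $\bbT$, and $\nu$ is normalised arc length on it. The symbols
$\sigma(Q)$ and $\spr(Q)$ stand for the spectrum and the spectral radius of a
bounded operator $Q \in \calL(E)$. If $E$ is a complex Banach lattice and
$P \in \calL(E)$ is positive, we write
\begin{align*}
    Q \prec P \quad \text{if} \quad \abs{Qx} \leq P\abs{x}
    \text{ for all } x \in E.
\end{align*}
From $Q_1 \prec P_1$ and $Q_2 \prec P_2$ one gets $Q_1Q_2 \prec P_1P_2$ and
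$aQ_1 + bQ_2 \prec \abs{a}P_1 + \abs{b}P_2$ for $a,b \in \C$. Hence $Q \prec P$
implies $\norm{Q^n} \leq \norm{P^n}$ for all $n$, and so
$\spr(Q) \leq \spr(P)$. Every positive operator $P$ satisfies $P \prec P$ and
$\spr(P) \in \sigma(P)$ (see \cite[Section~II.11 and
Proposition~V.4.1]{Schaefer}).

\subsection*{Organisation of the article}
Section~\ref{sec:domination} contains the domination argument and
Section~\ref{sec:means} the proof of Theorem~\ref{thm:cyclicity}. The torsion
operators that we need are built from band projections in
Appendix~\ref{sec:torsion}.

\subsection*{AI disclosure statement}
This note, including its proofs, was produced by an AI language model. It has
not been refereed.

\section{Peripheral spectral inheritance under modulus domination}
\label{sec:domination}

We begin with a variant of a known consequence of Vesentini's theorem
(cf.~\cite[Theorem~3.4.11]{Aupetit} and \cite[Proposition~2.2]{Dobrick}). For
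affine families, the usual argument requires only Jensen's inequality
\begin{align} \label{eq:jensen}
    \log\abs{p(0)} \leq \int_\bbT \log\abs{p} \, d\nu
\end{align}
for complex polynomials $p$ with $p(0) \neq 0$ (see
\cite[Theorem~15.18]{Rudin}).

\begin{proposition} \label{prop:circle}
Let $Q$ and $V$ be bounded operators on a complex Banach space $E$ such that
$\spr(Q + wV) \leq 1$ for all $w \in \bbT$. Then
$\sigma(Q) \cap \bbT \subseteq \sigma(Q + V)$.
\end{proposition}

\begin{proof}
Let $\mu \in \sigma(Q) \cap \bbT$ and put
$G(w) \coloneqq \frac12(\mu I + Q + wV)$. Then $\mu \in \sigma(G(0))$. So, for
each $n \in \N$, the Hahn--Banach theorem provides a functional $\varphi$ of
norm one on $\calL(E)$ with $\varphi(G(0)^n) = \norm{G(0)^n} \geq 1$. Applying
\eqref{eq:jensen} to $p(w) \coloneqq \varphi(G(w)^n)$ and using
$\log s \leq s - 1$, we find
\begin{align*}
    0 \leq \int_\bbT \log\bigl(\abs{p}^{1/n}\bigr) \, d\nu
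    \leq \int_\bbT \bigl(\norm{G(w)^n}^{1/n} - 1\bigr) \, d\nu(w).
\end{align*}
Since $\norm{G(w)^n}^{1/n} \leq \norm{G(w)}$, Gelfand's formula and bounded
convergence give
\begin{align} \label{eq:mean}
    \int_\bbT \spr(G(w)) \, d\nu(w) \geq 1.
\end{align}
For $w \in \bbT$, the spectrum of $G(w)$ consists of the points
$\frac12(\mu + \zeta)$ with $\zeta \in \sigma(Q + wV)$, and here
$\abs{\zeta} \leq 1$. Hence $\spr(G(w)) \leq 1$, with strict inequality whenever
$\mu \notin \sigma(Q + wV)$. If $\mu \notin \sigma(Q + V)$, the latter holds on
an arc around $w = 1$, because the invertible operators form an open set. This
contradicts \eqref{eq:mean}.
\end{proof}

The next theorem carries peripheral spectral values from a minorant of $T$ to an
operator $B$ which need not be positive.

\begin{theorem} \label{thm:domination}
Let $S$, $T$ and $B$ be bounded operators on a complex Banach lattice with
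$0 \leq S \leq T$ and $\spr(T) = 1$. Suppose that
\begin{align*}
    B \prec T \qquad \text{and} \qquad B - S \prec c\,(T - S)
\end{align*}
for some $c \geq 1$. Then $\sigma(S) \cap \bbT \subseteq \sigma(B)$.
\end{theorem}

\begin{proof}
Let $\mu \in \sigma(S) \cap \bbT$ and put $Q_t \coloneqq (1 - t)S + tB$. The set
of all $t \in [0,1]$ with $\mu \in \sigma(Q_t)$ is closed and contains $0$. Let
$t$ be its largest element and put $h \coloneqq (1 - t)/c$. For every
$w \in \bbT$,
\begin{align*}
    Q_t + wh(B - S) \prec (1 - t)S + tT + (1 - t)(T - S) = T,
\end{align*}
so the operator on the left has spectral radius at most $1$.
Proposition~\ref{prop:circle} gives $\mu \in \sigma(Q_{t+h})$. As
$t \leq t + h \leq 1$, maximality forces $h = 0$. Thus $t = 1$ and
$\mu \in \sigma(B)$.
\end{proof}

\begin{remark}
The case $B = T$ is the inclusion in \cite[Theorem~2.3]{Dobrick}, which
R\"abiger and Wolff \cite{RaebigerWolff} had obtained under a growth condition.
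The assumption on $B - S$ cannot be dropped, as $S = T = I$ and $B = -I$ show.
\end{remark}

\section{Two-term means and cyclicity} \label{sec:means}

By a \emph{torsion operator} on a complex Banach lattice $E$ we mean an
invertible $U \in \calL(E)$ such that
\begin{align*}
    \abs{Ux} = \abs{x} \qquad \text{and} \qquad
    \overline{Ux} = U^{-1}\overline{x} \qquad (x \in E).
\end{align*}
The model is multiplication by a unimodular function. Note that $U^{-1}$ is
again a torsion operator and that $U^j \prec I$ for all $j \in \Z$. We first
treat the case in which a single torsion operator carries the phases of a whole
approximate eigenvector.

\begin{proposition} \label{prop:means}
Let $T$ be a positive operator with $\spr(T) = 1$ and $U$ a torsion operator on
a complex Banach lattice $E$, and let $\lambda \in \bbT$. Suppose that
$(\lambda I - T)Uu_m \to 0$ for some sequence of positive unit vectors $u_m$.
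Then $\lambda^k \in \sigma(T)$ for every $k \in \Z$.
\end{proposition}

\begin{proof}
Define
\begin{align*}
    T_j \coloneqq \lambda^{-j}U^{-j}TU^j \quad (j \in \Z), \qquad
    S \coloneqq \tfrac14(T_{-1} + 2T + T_1).
\end{align*}
Then $T_j \prec T$ and $\sigma(T_j) = \lambda^{-j}\sigma(T)$. Fix $k \in \Z$. We
have to show that $1 \in \sigma(T_k)$.

\emph{Step 1: $0 \leq S \leq T$ and $1 \in \sigma(S)$.}
For $x \geq 0$ we have $T_{-1}x = \overline{T_1x}$, and hence
$Sx = \frac12(Tx + \re T_1x)$. Since $-Tx \leq \re T_1x \leq Tx$, it follows
that $0 \leq Sx \leq Tx$ and $Sx \geq \re T_1x$. In particular,
\begin{align*}
    (I - S)u_m \leq \re(u_m - T_1u_m) \leq \abs{u_m - T_1u_m}
    = \abs{(\lambda I - T)Uu_m}.
\end{align*}
If $\spr(S) < 1$, then $(I - S)^{-1} = \sum_{n \geq 0} S^n$ is positive, and so
\begin{align*}
    0 \leq u_m \leq (I - S)^{-1}\abs{(\lambda I - T)Uu_m} \to 0,
\end{align*}
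contrary to $\norm{u_m} = 1$. Therefore $\spr(S) = 1$, and positivity of $S$
gives $1 \in \sigma(S)$.

\emph{Step 2: an arithmetic progression.}
The set
\begin{align*}
    \calJ \coloneqq \set{Q \in \calL(E) : Q \prec c\,(T - S)
    \text{ for some } c \geq 1}
\end{align*}
is a linear subspace of $\calL(E)$ containing $T - S$. It also contains every
second difference of the sequence $(T_j)$, because
\begin{align*}
    T_{j+1} - 2T_j + T_{j-1} = -4\lambda^{-j}U^{-j}(T - S)U^j \prec 4(T - S).
\end{align*}
Thus all differences $T_{j+1} - T_j$ are congruent to $T_1 - T$ modulo $\calJ$.
Since $T_0 = T \equiv S$, we obtain
\begin{align} \label{eq:progression}
    T_j \equiv S + j(T_1 - T) \pmod{\calJ} \qquad (j \in \Z).
\end{align}

\emph{Step 3: the means.}
For $n \in \N$, put
\begin{align*}
    B_n \coloneqq \frac{nT_k + T_{-nk}}{n + 1}.
\end{align*}
Then $B_n \prec T$. Moreover, $B_n - S \in \calJ$ by \eqref{eq:progression}, as
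the multiples of $T_1 - T$ cancel. Step~1 and Theorem~\ref{thm:domination} now
yield $1 \in \sigma(B_n)$ for each $n$. Finally,
$\norm{B_n - T_k} \leq 2\norm{T}/(n + 1) \to 0$. The non-invertible operators
form a closed set, so $1 \in \sigma(T_k)$.
\end{proof}

\begin{remark}
Matrices show why the term $T_{-nk}$ is there. If $T = (t_{ab})$ and $U$ is
diagonal, then $T_j$ has entries $t_{ab}e^{ij\theta_{ab}}$ for certain angles
$\theta_{ab}$, and $T - S$ has entries $t_{ab}\sin^2(\theta_{ab}/2)$. So
Theorem~\ref{thm:domination} tolerates deviations from $T$ of second order in
the angles, whereas $T_k - T$ is of first order. Giving the small weight
$1/(n+1)$ to the distant index $-nk$ removes the first-order term at almost no
cost in norm. The constant $c$ depends on $n$, but its size plays no role in
Theorem~\ref{thm:domination}.
\end{remark}

The general case follows by taking a direct sum.

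\begin{proof}[Proof of Theorem~\ref{thm:cyclicity}]
The dual of $E$ is a Dedekind complete complex Banach lattice (see
\cite[Sections~II.5 and~II.11]{Schaefer}), and the adjoint of $T$ is positive
and has the same spectrum as $T$. We may therefore assume that $E$ is Dedekind
complete.

As a boundary point of $\sigma(T)$, the number $\lambda$ is an approximate
eigenvalue. Choose unit vectors $z_m$ with $(\lambda I - T)z_m \to 0$.
Proposition~\ref{prop:torsion} provides torsion operators $U_m$ with
$\norm{z_m - U_m\abs{z_m}} \leq 1/m$, and then
$(\lambda I - T)U_m\abs{z_m} \to 0$.

On the Banach lattice $\ell^\infty(E)$ of bounded sequences in $E$, define
\begin{align*}
    \widehat T(x_m)_m \coloneqq (Tx_m)_m, \qquad
    U(x_m)_m \coloneqq (U_mx_m)_m.
\end{align*}
Then $U$ is a torsion operator and $\widehat T$ is positive. We have
$\spr(\widehat T) = 1$ because $\norm{\widehat T^n} = \norm{T^n}$, and
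$\sigma(\widehat T) \subseteq \sigma(T)$ because resolvents of $T$ can be
applied coordinatewise. Let $u_m \in \ell^\infty(E)$ have the entry $\abs{z_m}$
in position $m$ and zeros elsewhere. These are positive unit vectors with
$(\lambda I - \widehat T)Uu_m \to 0$. By Proposition~\ref{prop:means},
$\lambda^k \in \sigma(\widehat T) \subseteq \sigma(T)$ for every $k \in \Z$.
\end{proof}

\appendix

\section{Torsion operators from band projections} \label{sec:torsion}

It remains to approximate the phase of a vector by a step function. This is a
standard construction in the spirit of Freudenthal's spectral theorem. The facts
on principal ideals and band projections used below can be found in
\cite[Chapter~II]{Schaefer}.

\begin{proposition} \label{prop:torsion}
Let $E$ be a Dedekind complete complex Banach lattice, let $0 \neq z \in E$ and
let $\varepsilon > 0$. Put $u \coloneqq \abs{z}$. Then
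$\abs{z - Uu} \leq \varepsilon u$ for some torsion operator $U$ on $E$.
\end{proposition}

\begin{proof}
Choose $\omega_1, \ldots, \omega_N \in \bbT$ such that every point of $\bbT$
lies within $\varepsilon$ of one of them, and put
$y_j \coloneqq (\abs{z - \omega_ju} - \varepsilon u)^+$. Kakutani's theorem
identifies the ideal generated by $u$ with a lattice $C(K)$ in such a way that
$u$ is the constant function $1$. Then $z$ is a unimodular function, and so
$y_1 \wedge \cdots \wedge y_N = 0$.

Since $E$ is Dedekind complete, there is a band projection $Q_j$ onto the band
generated by $y_j$. These projections commute, and $Q_1 \cdots Q_N = 0$ because
this product projects onto the band generated by
$y_1 \wedge \cdots \wedge y_N$. Hence the band projections
$P_j \coloneqq Q_1 \cdots Q_{j-1}(I - Q_j)$ satisfy
\begin{align*}
    P_1 + \cdots + P_N = I, \qquad P_iP_j = 0 \quad (i \neq j), \qquad
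    P_jy_j = 0.
\end{align*}
The operator $U \coloneqq \sum_j \omega_jP_j$ has the inverse
$\sum_j \overline{\omega_j}P_j$, so $\overline{Ux} = U^{-1}\overline{x}$. Also
$U \prec I$ and $U^{-1} \prec I$, so $\abs{Ux} = \abs{x}$. Thus $U$ is a torsion
operator, and
\[
    \abs{z - Uu} \leq \sum_j P_j\abs{z - \omega_ju}
    \leq \sum_j P_j(\varepsilon u + y_j) = \varepsilon u. \qedhere
\]
\end{proof}

\end{document}
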